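\documentclass[a4paper]{amsart}
\usepackage[a4paper,width=16cm,left=2.5cm,bottom=3cm,top=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Fractional parabolic equations with arbitrary Hardy-type potentials]{Asymptotics and space-like unique continuation\\ for fractional parabolic equations\\ with arbitrary Hardy-type potentials}
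\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the local asymptotic profiles of solutions to fractional heat equations with a Hardy-type potential of arbitrary size and a measurable perturbation, under a sharp Dini condition. The equation has to hold only near the singular point. We also determine exactly the Hardy coefficients for which vanishing of infinite order on a single time slice forces the solution to vanish in the whole past.
\end{abstract}

\maketitle

\section{Introduction}

We study the behaviour near $(x,t)=(0,0)$ of solutions to
\begin{equation}\label{eq}
(\partial_t-\Delta)^sw=\frac1{\kappa_s}\left(\frac{\mu(x/|x|)}{|x|^{2s}}\,w+gw\right)\quad\text{in }Q_R':=\{x\in\R^N:|x|<R\}\times(-R^2,0),
\end{equation}
where $w,\mu,g$ are real valued and
\[
s\in(0,1),\qquad N>2s,\qquad \mu\in L^\infty(\Sp^{N-1}),\qquad \kappa_s:=\frac{\Gamma(1-s)}{2^{2s-1}\Gamma(s)}.
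\]
In this normalization the Hardy constant is $\mu_*:=4^s\kappa_s\,\Gamma^2\big(\frac{N+2s}4\big)/\Gamma^2\big(\frac{N-2s}4\big)$.

Felli, Primo and Siclari \cite[Theorems 2.6 and 2.7]{FPS} proved that parabolic rescalings of a nontrivial solution converge to a self-similar profile, given by an eigenfunction of a weighted Ornstein-Uhlenbeck operator. They assume that $\mu$ is a constant smaller than $\mu_*$, that the equation holds in a whole strip $\R^N\times(-T,0)$, and that
\begin{equation}\label{old}
|g|+|x\cdot\nabla g|\le C(1+|x|^{-2s+\e}),\qquad g,g_t\in L^r_tL^{N/2s}_x,\qquad g_t\in L^\infty_{t,loc}L^{N/2s}_x,
\end{equation}
with $\e>0$ and $r>1$. Our main result, Theorem \ref{main}, gives the classification for every $\mu$, for local solutions, and with no regularity of $g$. Its convergence extends up to the time $t=0$, which is not reached in \cite{FPS}. We only ask that $g$ be measurable and that
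\begin{equation}\label{hp}
|g(x,t)|\le\frac{\omega(d)}{|x|^{2s}}\Big(\frac{|x|}{d}\Big)^{\e},\qquad d:=\sqrt{|x|^2+|t|},\qquad \int_0^1\frac{\omega(r)}r\,dr<\infty,
\end{equation}
for some bounded non-decreasing $\omega:(0,\infty)\to[0,\infty)$ and some $\e\in[0,\frac12)$. We need $\e>0$ only when $\mu$ is critical or supercritical. The bound on $|g|$ in \eqref{old} implies \eqref{hp} in $Q_R'$ with $\e>0$. Theorem \ref{sharp} shows that neither the Dini condition nor the restriction on $\e$ can be dropped.

Reaching $t=0$ reveals an effect of the Hardy term. Let $\mu$ be constant, and suppose only that $w(x,0)=O(|x|^k)$ for all $k$. Theorem \ref{slice} states that this forces $w=0$ for all $t<0$ exactly when $\mu$ lies outside an explicit countable set. This set contains $0$. If $N\le4+2s$, it contains no other $\mu\le\mu_*$.

The classification in \cite{FPS} extends those of \cite{FP} for $s=1$ and of \cite{FF} for the stationary equation, and relies on a frequency function of the type introduced by Poon \cite{Po}. For $\mu=0$ and $g$ of class $C^1$ or $C^2$, strong unique continuation is proved in \cite{BG,BG2} for global solutions and in \cite{ABDG} for local ones, while blow-ups are studied in \cite{AT}. These unique continuation results assume vanishing in space and time. For $s=1$, vanishing at a point of a time slice is enough to propagate zeros along that slice \cite{EFV}. The use of this weaker hypothesis for $s<1$ is proposed as an open problem by Stan \cite[Section 5]{St}, who obtains Gaussian Carleman inequalities when $\mu=0$. We refer to \cite{R,Pr} for rough potentials in the stationary case, and to \cite{BGM} for the heat operator with a Hardy-type potential.

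Monotonicity formulas involve derivatives of $g$, so we use a Carleman estimate instead. The idea of deriving such estimates from spectral gaps in self-similar variables is due to Escauriaza \cite{Es}. Here the difficulty is to control the critical boundary weight $|x|^{-s}$ uniformly in the Carleman parameter. We show that the gaps survive a small change of $\mu$, and convert this fact into a resolvent bound by the Birman-Schwinger and Phragm\'en-Lindel\"of principles. The finitely many angular modes on which the Hardy inequality fails or is critical are treated by an ODE argument. The passage from weighted estimates to asymptotics follows the classical scheme of Levinson and of Agmon and Nirenberg \cite{AN}.

Section \ref{s2} contains the statements. In Section \ref{s3} we rewrite the problem in Gaussian spaces, and in Section \ref{s4} we study the spectrum. The Carleman estimate is proved in Section \ref{s5} and applied in Section \ref{s6} to obtain the asymptotics. The counterexamples are constructed in Section \ref{s7}.

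\section{Functional setting and main results}\label{s2}

We write $\N=\{0,1,\dots\}$, $z=(x,y)\in\R^{N+1}_+$, $B_r^+=\{z\in\R^{N+1}_+:|z|<r\}$, $Q_r^+=B_r^+\times(-r^2,0)$, and
\[
D:=N+2-2s,\qquad \sigma_*:=-\frac{N-2s}2 .
\]
The symbol $\nabla$ denotes the gradient in $z$, and $\Tr$ the trace on $\{y=0\}$. The operator $H^s=(\partial_t-\Delta)^s$ is the Fourier multiplier $(i\vartheta+|\xi|^2)^s$. As in \cite{FPS}, a \emph{solution} of \eqref{eq} is a function in
\[
\Dom(H^s):=\Big\{w\in L^2(\R^{N+1}):\int\big|i\vartheta+|\xi|^2\big|^s|\widehat w|^2\,d\xi\,d\vartheta<\infty\Big\}
\]
which satisfies the equation in distributions. The \emph{extension} of $w\in\Dom(H^s)$ is
\begin{equation}\label{poisson}
W(x,y,t):=\frac{y^{2s}}{4^s\Gamma(s)}\int_0^\infty e^{-y^2/4\tau}\big(e^{\tau\Delta}w(\cdot,t-\tau)\big)(x)\,\frac{d\tau}{\tau^{1+s}} .
\end{equation}
We say that $Z\in L^2((-R^2,0),H^1(B_R^+,y^{1-2s}))$ is a \emph{weak solution in $Q_R^+$ with flux $f$} if $|x|^sf\in L^2(Q_R')$ and
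\[
\iint y^{1-2s}(-Z\phi_t+\nabla Z\cdot\nabla\phi)\,dz\,dt=\iint f\Tr\phi\,dx\,dt
\]
for all smooth $\phi$ with compact support in $\{|z|<R,\ y\ge0\}\times(-R^2,0)$. By the extension theorem \cite{NS,ST} (see \cite[Theorem 2.1]{FPS} for this weak form), $\Tr W=w$, $\|W(\cdot,y,\cdot)\|_{L^2}\le\|w\|_{L^2}$, $\nabla W\in L^2(y^{1-2s}dz\,dt)$, and the left hand side above with $Z=W$ equals $\kappa_s\langle H^sw,\Tr\phi\rangle$. Thus $w$ solves \eqref{eq} if and only if $W$ has flux $(\mu|x|^{-2s}+g)w$ in $Q_R^+$.

Let $\cT$ be the trace from $H^1(\Sp^N_+,\theta_{N+1}^{1-2s})$ to $L^2(\Sp^{N-1})$, and let
\[
q_\mu(\psi):=\int_{\Sp^N_+}\theta_{N+1}^{1-2s}\big(|\nabla_{\Sp^N}\psi|^2+\sigma_*^2\psi^2\big)\,dS-\int_{\Sp^{N-1}}\mu\,|\cT\psi|^2\,dS' .
\]
In $L^2(\Sp^N_+,\theta_{N+1}^{1-2s})$ this form has eigenvalues $\Lambda_1\le\Lambda_2\le\dots\to\infty$ and an orthonormal basis of eigenfunctions $\psi_k$. Let $k_*\in\N$ be the number of non-positive eigenvalues. For constant $\mu$ we have $k_*=0$ if and only if $\mu<\mu_*$, see Proposition \ref{hyper}. For $k>k_*$ and $m\in\N$ we set
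\[
\sigma_k:=\sigma_*+\sqrt{\Lambda_k},\qquad \gamma_{m,k}:=m+\frac{\sigma_k}2,\qquad Y_{m,k}(z):=|z|^{\sigma_k}\,\mathrm L_m^{(\sqrt{\Lambda_k})}\Big(\frac{|z|^2}4\Big)\psi_k\Big(\frac z{|z|}\Big),
\]
where $\mathrm L_m^{(a)}$ is the Laguerre polynomial. For constant $\mu<\mu_*$ these are, up to normalization, the eigenvalues and eigenfunctions of \cite[Proposition 2.5]{FPS}. Let $\cE_\gamma:=\operatorname{span}\{Y_{m,k}:\gamma_{m,k}=\gamma\}$. A \emph{profile of degree $2\gamma$} is a function
\[
\Theta(z,t)=|t|^\gamma\,Y\big(z/\sqrt{|t|}\big),\qquad t<0,\quad Y\in\cE_\gamma\setminus\{0\}.
\]
It is a polynomial in $t$, and hence is defined at $t=0$ as well. It is a weak solution with flux $\mu|x|^{-2s}\Tr\Theta$ in every $Q_R^+$. Errors are measured by
\[
E_r(Z):=\sup_{-r^2\le t\le0}\int_{B_r^+}y^{1-2s}Z^2+\iint_{Q_r^+}y^{1-2s}\Big(|\nabla Z|^2+\frac{Z^2}{|z|^2}\Big)+\iint_{Q_r'}\frac{|\Tr Z|^2}{|x|^{2s}} .
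\]
Note that $E_r(\Theta)=r^{4\gamma+D}E_1(\Theta)$ and $4\gamma+D>2$.

\begin{theorem}\label{main}
Let $\mu\in L^\infty(\Sp^{N-1})$ and let $g$ satisfy \eqref{hp}, with $\e>0$ if $k_*\ge1$. Let $w$ be a solution of \eqref{eq} such that $w\not\equiv0$ in $\R^N\times(-\infty,0)$. Then there exist $\gamma\in\{\gamma_{m,k}:m\in\N,\ k>k_*\}$ and a profile $\Theta$ of degree $2\gamma$ such that
\begin{equation}\label{exp}
E_r(W-\Theta)=o(r^{4\gamma+D})\quad\text{as }r\to0^+ .
\end{equation}
Moreover $\Tr\Theta\not\equiv0$, $w$ is continuous in $\{0<|x|<R\}\times(-R^2,0]$, and, for every $M>0$,
\begin{equation}\label{point}
w(x,t)=\Tr\Theta(x,t)+o(|x|^{2\gamma})\quad\text{as }x\to0,\text{ uniformly for }-M|x|^2\le t\le0 .
\end{equation}
\end{theorem}

Remark \ref{gauss} explains how the convergence statements of \cite{FPS} follow from \eqref{exp}.

\begin{corollary}\label{sucp}
Let $\mu$ and $g$ be as in Theorem \ref{main}. If a solution of \eqref{eq} satisfies $\iint_{Q_r'}w^2=O(r^k)$ as $r\to0^+$ for all $k\in\N$, then $w\equiv0$ in $\R^N\times(-\infty,0)$.
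\end{corollary}

For $l\in\N$ (with $l\le1$ if $N=1$) and $\sigma\ge\sigma_*$, let
\[
h(a):=\frac{\Gamma(a+s)}{\Gamma(a)},\qquad\Phi_l(\sigma):=4^s\kappa_s\,h\Big(\frac{l-\sigma}2\Big)\,h\Big(\frac{l+\sigma+N-2s}2\Big).
\]
The set of \emph{resonant} coefficients is
\[
\cR:=\big\{\mu\in\R:\ \mu=\Phi_l(\sigma)=\Phi_l(\sigma+2p)\text{ for some }l,\ \sigma>\sigma_*,\ p\in\N\setminus\{0\}\big\}.
\]

\begin{theorem}\label{slice}
Let $\mu$ be constant.
\begin{itemize}
\item[(i)] Let $\mu\notin\cR$ and let $g$ be as in Theorem \ref{main}. If a solution of \eqref{eq} satisfies
\begin{equation}\label{flat}
w(x,0)=O(|x|^k)\quad\text{as }x\to0,\text{ for all }k\in\N,
\end{equation}
then $w\equiv0$ in $\R^N\times(-\infty,0)$.
\item[(ii)] If $\mu\in\cR$, there are $R>0$, a bounded $g$, and a solution of \eqref{eq} which satisfies \eqref{flat} and is nontrivial in $Q_R'$.
\item[(iii)] The set $\cR$ is countable, $0\in\cR$, and $\cR\setminus\{0\}\subset\big(\frac{2\pi s^2}{\sin\pi s},\infty\big)$. Moreover $\cR\cap(0,\mu_*]=\emptyset$ if and only if $N\le4+2s$.
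\end{itemize}
\end{theorem}

\begin{theorem}\label{sharp}
Let $\mu$ be constant, and assume one of the following:
\begin{itemize}
\item[(i)] $\mu<\mu_*$, and $\omega$ is any non-decreasing function with $\omega(0^+)=0$ and $\int_0^1\omega(r)\,dr/r=\infty$;
\item[(ii)] $\mu=\mu_*$ and $\omega(r)=2r$.
\end{itemize}
Then there are $g$ with $|g|\le\omega(d)|x|^{-2s}$ and a solution of \eqref{eq} in $Q'_{1/2}$, nontrivial for $t<0$, such that \eqref{exp} fails for every profile.
\end{theorem}

For $\mu\ge\mu_*$ we keep the solution class $\Dom(H^s)$. In particular, we do not treat the larger energy space attached to $\mu=\mu_*$. The necessity of $\e>0$ is proved only for $\mu=\mu_*$.

\section{Inequalities and a formulation in Gaussian spaces}\label{s3}

We start from the elementary trace inequality
\begin{equation}\label{1d}
a^s|u(0)|^2\le C\int_0^\infty y^{1-2s}\big(|u'|^2+a|u|^2\big)\,dy,\qquad a>0 .
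\end{equation}
Applied along meridians, it shows that $\|\cT\psi\|^2$ is infinitesimally form bounded with respect to $q_0$. Thus $q_\mu$ is closed and semibounded for every $\mu$. Integrating in the radial variable, we also get
\begin{equation}\label{radial}
\int_{\R^N}\Psi\,\frac{|\Tr U|^2}{|x|^{2s}}\le\int_{\R^{N+1}_+}y^{1-2s}\,\Psi\Big(\delta|\nabla U|^2+C_\delta\frac{U^2}{|z|^2}\Big)
\end{equation}
for every $\delta>0$ and every radial weight $\Psi\ge0$.

Let $G(z):=e^{-|z|^2/4}$ and
\[
\cL:=L^2(\R^{N+1}_+,y^{1-2s}G),\qquad\cH:=H^1(\R^{N+1}_+,y^{1-2s}G),\qquad\cB:=L^2(\R^N,G(\cdot,0)).
\]
By \cite[Propositions 3.1, 3.3 and 3.4]{FPS},
\begin{equation}\label{hardy}
\big\|(|z|+|z|^{-1})V\big\|_\cL+\big\|(1+|x|^{-s})\Tr V\big\|_\cB\le C\|V\|_\cH .
\end{equation}
Hence $BV:=|x|^{-s}\Tr V$ is bounded from $\cH$ to $\cB$, and we can define $L:\cH\to\cH^*$ by
\[
\langle LV,\phi\rangle:=(\nabla V,\nabla\phi)_\cL-(\mu BV,B\phi)_\cB .
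\]

\subsection*{Separation of variables}
Let $X:=\{u\in H_0^1(0,\infty):ru\in L^2\}$, with its natural norm. For functions on $(0,\infty)$ we denote the $L^2$ norm by $\|\cdot\|$, and we recall that $\|u/r\|\le2\|u'\|$ on $X$. Write
\[
V(r\theta)=r^{-\frac{D-1}2}e^{r^2/8}\sum_ku_k(r)\psi_k(\theta),\qquad A_\Lambda:=-\frac{d^2}{dr^2}+\frac{\Lambda-\frac14}{r^2}+\frac{r^2}{16}-\frac D4 .
\]
Passing to polar coordinates, first for $V$ supported away from $0$ and then by density, we find
\begin{equation}\label{sep}
\begin{gathered}
\|V\|_\cL^2=\sum_k\|u_k\|^2,\qquad\langle LV,V\rangle=\sum_k\langle A_{\Lambda_k}u_k,u_k\rangle,\\
\|V\|^2_\cH\asymp\sum_k\big(\|u_k\|_X^2+|\Lambda_k|\,\|u_k/r\|^2\big),\qquad\|BV\|_\cB^2=\int_0^\infty\Big\|\cT\sum_ku_k(r)\psi_k\Big\|^2\frac{dr}{r^2}.
\end{gathered}
\end{equation}
For $\Lambda>0$ the form of $A_\Lambda$ is closed on $X$. The Laguerre functions $r^{\sqrt\Lambda+1/2}e^{-r^2/8}\mathrm L_m^{(\sqrt\Lambda)}(r^2/4)$ are a complete system of eigenfunctions, so that
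\begin{equation}\label{lag}
\operatorname{spec}A_\Lambda=\N+\tfrac12\big(\sigma_*+\sqrt\Lambda\big).
\end{equation}
Let $\cL_+$ and $\cH_+$ be the subspaces where $u_k=0$ for $k\le k_*$. The restriction of $L$ defines a self-adjoint operator $L_+$ in $\cL_+$, with form domain $\cH_+$, eigenvalues $\gamma_{m,k}$, and eigenbasis $Y_{m,k}$.

\subsection*{Localization and self-similar variables}
Let $\chi$ be smooth and radial in $z$, with $0\le\chi\le1$, equal to $1$ in $Q^+_{R/2}$, and vanishing outside $Q^+_{3R/4}$ for $t\le0$. If $Z$ is a weak solution in $Q_R^+$ with flux $f_0$, then $U=\chi Z$ satisfies, for $t<0$,
\begin{equation}\label{cut}
\langle U_t,\phi\rangle+\int y^{1-2s}\nabla U\cdot\nabla\phi=\int\chi f_0\Tr\phi+\int y^{1-2s}F_0\phi
\end{equation}
for all $\phi\in H^1(\R^{N+1}_+,y^{1-2s})$. Here $F_0=Z\chi_t-2\nabla Z\cdot\nabla\chi-Z(\Delta\chi+\frac{1-2s}y\chi_y)$ belongs to $L^2(y^{1-2s}dz\,dt)$ and is supported in $Q_R^+\setminus Q^+_{R/2}$. In particular $U$ is continuous up to $t=0$ with values in $L^2(y^{1-2s})$.

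Take $Z=W$ and set
\begin{equation}\label{selfsim}
V(z,\tau):=U(e^{-\tau/2}z,-e^{-\tau}).
\end{equation}
The change of variables in \cite[Proposition 4.2]{FPS} turns \eqref{cut} into
\begin{equation}\label{ou}
V'+LV=\Tr^*f+F\quad\text{in }\cH^*,\text{ for a.e. }\tau\in\R,
\end{equation}
where $\langle\Tr^*f,\phi\rangle:=\int f\Tr\phi\;G(\cdot,0)\,dx$ and
\[
f=e^{-s\tau}g(e^{-\tau/2}x,-e^{-\tau})\Tr V,\qquad F=e^{-\tau}F_0(e^{-\tau/2}z,-e^{-\tau}).
\]
Let $\rho(r):=(\sqrt{1+r^2}/r)^\e\ge1$ and $\|f\|_*:=\||x|^s\rho(|x|)f\|_\cB$. By \eqref{hp} we have $|x|^s\rho|f|\le\omega(e^{-\tau/2}\sqrt{1+|x|^2})|BV|$. Using the support of $\chi$ in the first case and \eqref{hardy} in the second, we obtain
\begin{equation}\label{fest}
\|f\|_*\le\omega(2R)\|BV\|_\cB,\qquad\|f\|_*\le C\eta(\tau)\|V\|_\cH,\qquad\eta(\tau):=\sup_{r\ge1}r^{-s}\omega(e^{-\tau/2}r).
\end{equation}
The function $\eta$ is non-increasing, and $\eta(n)\le\sum_{j\ge0}e^{-sj/2}\omega(e^{(j+1-n)/2})$. Hence the Dini condition gives
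\begin{equation}\label{sum}
\sum_{n\ge0}\eta(n)<\infty .
\end{equation}
We denote by $\|\cdot\|_{\la,\cH}$ the norm of $L^2(\R,e^{2\la\tau}d\tau;\cH)$, and similarly for the other spaces. On the support of $F_0$ we have $e^{-|z|^2/4|t|}\le Ce^{-R^2/16|t|}$. Therefore
\begin{equation}\label{Fest}
\|F\|_{\la,\cL}^2=\iint y^{1-2s}|t|^{1-\frac D2-2\la}e^{-\frac{|z|^2}{4|t|}}F_0^2\,dz\,dt\le(C\la)^{2\la}\quad\text{for all }\la\ge1 .
\end{equation}

\begin{remark}\label{gauss}
Let $V$ be defined by \eqref{selfsim} with $U=W$, and assume \eqref{exp}. Splitting $\R^{N+1}_+$ into dyadic annuli, with $r=e^{-n/2}$, we get
\[
\int_n^{n+1}\|e^{\gamma\tau}V-Y\|_\cH^2\,d\tau\le\frac C{r^{4\gamma+D}}\sum_{j\ge0,\ 2^jr\le R/2}e^{-c4^j}E_{2^jr}(W-\Theta)+O(e^{-c/r^2})\to0 .
\]
This is the convergence in $\cH$ of \cite[Theorem 2.6]{FPS}. If \eqref{eq} holds in a strip and $|g|\le C(1+|x|^{-2s+\e})$ with $0<\e<2s$, then \eqref{ou} holds with $F=0$ for large $\tau$. Hence $(e^{\gamma\tau}V)'\to0$ in $L^2((n,n+1),\cH^*)$, and $e^{\gamma\tau}V\to Y$ in $\cL$. Testing \eqref{ou} with $Y_{m,k}$ gives the formula of \cite{FPS} for the coefficients of $Y$. For measurable $g$ the Almgren-Poon quotient is defined only for a.e.\ $\tau$, and it tends to $\gamma$ in $L^1(n,n+1)$.
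\end{remark}

\section{Spectrum of the weighted Ornstein-Uhlenbeck operator}\label{s4}

Let $P$ be a homogeneous harmonic polynomial of degree $l$ in $\R^N$. A function of $z$ or of $\theta$ is said to be \emph{of type $P$} if it has the form $P(x)Z_0(|x|,y)$. For constant $\mu$, the form $q_\mu$ is diagonal with respect to the decomposition into types given by an orthonormal basis of spherical harmonics. In that case we choose the $\psi_k$ accordingly. The function $\Phi_l/\kappa_s$ is the classical symbol of $|x|^{2s}(-\Delta)^s$, see for instance \cite{Ei}. We recall how it arises.

\begin{proposition}\label{hyper}
Let $\mu$ be constant and $\sigma\ge\sigma_*$. Then $q_\mu$ has an eigenfunction of type $P$ with eigenvalue $(\sigma-\sigma_*)^2$ if and only if $\Phi_l(\sigma)=\mu$. This eigenfunction is unique up to a factor, and its trace is a nonzero multiple of $P$. If $\sigma\le l$, the eigenvalue is the lowest one of type $P$.
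\end{proposition}

\begin{proof}
We look for $U=P(x)|z|^{\sigma-l}\phi(|x|^2/|z|^2)$ such that $\operatorname{div}(y^{1-2s}\nabla U)=0$ and $-y^{1-2s}U_y\to\mu|x|^{-2s}U$ as $y\to0^+$. Put
\begin{equation}\label{ab}
a=\frac{l-\sigma}2,\qquad b=\frac{l+\sigma+N-2s}2>0,\qquad c=l+\frac N2 .
\end{equation}
The first condition is the hypergeometric equation with these parameters, and smoothness on the $y$-axis selects $\phi={}_2F_1(a,b;c;\cdot)$. Since $c-a-b=s$, the connection formula reads
\[
\phi(1-\xi)=\frac{\Gamma(c)\Gamma(s)}{\Gamma(a+s)\Gamma(b+s)}\,\phi_1(\xi)+\frac{\Gamma(c)\Gamma(-s)}{\Gamma(a)\Gamma(b)}\,\xi^s\phi_2(\xi),
\]
with $\phi_1,\phi_2$ analytic near $0$ and $\phi_i(0)=1$. Taking $\xi=y^2/|z|^2$, the boundary condition becomes
\[
\frac{2\Gamma(1-s)}{\Gamma(a)\Gamma(b)}=\frac{\mu\,\Gamma(s)}{\Gamma(a+s)\Gamma(b+s)} .
\]
As $1/\Gamma(a)$ and $1/\Gamma(a+s)$ have no common zero, this is equivalent to $\Phi_l(\sigma)=\mu$, and it implies $\phi(1)\ne0$. If $\sigma\le l$, then $a\ge0$ and $\phi>0$. So $\phi$ is the ground state of the corresponding Sturm-Liouville problem.
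\end{proof}

Since $\Phi_0(\sigma_*)=\mu_*$, we have $\Lambda_1=0$ and $\psi_1>0$ for $\mu=\mu_*$. Among constants, $\Lambda_1>0$ if and only if $\mu<\mu_*$, by strict monotonicity. We now return to a general $\mu\in L^\infty(\Sp^{N-1})$.

\begin{proposition}\label{trace}
If $Y\in\cE_\gamma\setminus\{0\}$, then $\Tr Y$ does not vanish identically on any annulus centred at $0$.
\end{proposition}

\begin{proof}
The trace of $Y$ is a finite sum of powers of $|x|$ with angular coefficients. Let $\sigma$ be the least $\sigma_k$ occurring in $Y$. The coefficient of $|x|^\sigma$ is $\cT\psi$, where $\psi\neq0$ is an eigenfunction of $q_\mu$. If $\cT\psi=0$, then $\psi$ is an eigenfunction of $q_0$ too, and all its components have zero trace. This contradicts Proposition \ref{hyper}.
\end{proof}

\begin{proposition}\label{gap}
There exist $\la_0\in\R$ and $\delta_0\in(0,1)$ such that, for $|\delta|\le\delta_0$, the form of $L_+-\delta B^*B$ is closed and semibounded on $\cH_+$, and its spectrum does not meet $\la_0+\Z+[-\delta_0,\delta_0]$.
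\end{proposition}

\begin{proof}
Denote by $\Lambda_k[\nu]$ the eigenvalues of $q_\nu$ for a constant $\nu$. By Proposition \ref{hyper}, $\sigma_*+\sqrt{\Lambda_k[0]}\in\N$. We claim that, for every $M$,
\begin{equation}\label{cluster}
\sqrt{\Lambda_k[\nu]}-\sqrt{\Lambda_k[0]}\to0\quad\text{as }k\to\infty,\text{ uniformly for }|\nu|\le M .
\end{equation}
The function $h$ increases from $0$ to $\infty$ on $(0,\infty)$, and
\begin{equation}\label{refl}
h(a)=\frac{\sin\pi a}{\sin\pi(a+s)}\,h(1-s-a).
\end{equation}
Let $\dist(\sigma,\Z)\ge\kappa>0$ and let $a,b$ be as in \eqref{ab}. Then $\dist(a,\Z)\ge\kappa/2$, and so $|h(a)|\ge c_\kappa>0$. Since $b\ge\sigma/2$, it follows that $|\Phi_l(\sigma)|>M$ for all such $\sigma$ large enough, uniformly in $l$. Thus, for large $k$ and $|\nu|\le M$, the number $\sigma_*+\sqrt{\Lambda_k[\nu]}$ is within $\kappa$ of an integer. By continuity in $\nu$, this integer does not depend on $\nu$ if $\kappa<1/2$. This proves \eqref{cluster}.

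Let $\Pi_+$ be the projection onto the closed span of $\{\psi_k\}_{k>k_*}$, and let $q^\delta(\psi):=q_\mu(\psi)-\delta\|\cT\Pi_+\psi\|^2$. This form is diagonal with respect to $\Pi_+$, and its eigenvalues $\Lambda_k^\delta$ are continuous in $\delta$. For small $\delta$, those with $k>k_*$ are positive and belong to the range of $\Pi_+$. Since $I-\Pi_+$ has finite rank, $\|\cT\Pi_+\psi\|^2\le2\|\cT\psi\|^2+C\|\psi\|^2$. Hence, for some constant $M$ and all $|\delta|\le1$, the min-max principle gives
\[
\Lambda_k[M]-M\le\Lambda^\delta_k\le\Lambda_k[-M]+M .
\]
By \eqref{cluster}, $\sqrt{\Lambda_k^\delta}-\sqrt{\Lambda_k[0]}\to0$ as $k\to\infty$, uniformly in $\delta$. Consequently $\dist(\sigma_k,\Z)\to0$, and
\[
\sup_{k>k_*}\Big|\sqrt{\Lambda_k^\delta}-\sqrt{\Lambda_k}\Big|\to0\quad\text{as }\delta\to0 .
\]
By the first fact, some set $\la_0+\Z$ has positive distance from all the $\gamma_{m,k}$. Separating variables with the eigenfunctions of $q^\delta$ as in \eqref{sep}--\eqref{lag}, we see that the form of $L_+-\delta B^*B$ is closed on $\cH_+$, with spectrum $\{m+\frac12(\sigma_*+\sqrt{\Lambda_k^\delta}):m\in\N,\,k>k_*\}$. The second fact concludes the proof.
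\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{slice}(iii)}]
Taking $l=\sigma=0$ shows that $0\in\cR$. With $a,b$ as in \eqref{ab},
\[
\frac{\Phi_l(\sigma+2p)}{\Phi_l(\sigma)}=\prod_{i=1}^p\frac{a-i}{a-i+s}\cdot\frac{b+i-1+s}{b+i-1}.
\]
If $a<1-s$, all the factors exceed $1$. So this rational function of $\sigma$ is not identically $1$, and $\cR$ is countable. If $1-s\le a\le1$, the product is non-positive or infinite. Hence
\begin{equation}\label{a>1}
\Phi_l(\sigma)=\Phi_l(\sigma+2p)=\mu\ne0\quad\text{implies}\quad a>1 .
\end{equation}
Since $b-a=\sigma-\sigma_*>0$, we then have $\mu>4^s\kappa_sh(1)^2=2\pi s^2/\sin\pi s$. If $N\le4+2s$, this excludes $\mu\le\mu_*$, because $\mu_*=4^s\kappa_sh(\frac{N-2s}4)^2\le4^s\kappa_sh(1)^2$.

Let $N>4+2s$, and fix $\bar\sigma$ with $\max\{\sigma_*,2s-4\}<\bar\sigma<-2$. The function $\Phi_0(\sigma+2p)-\Phi_0(\sigma)$ is continuous on $[\bar\sigma,-2]$ and negative at $-2$. By \eqref{refl}, it is positive at $\bar\sigma$ for large $p$. At a zero $\sigma$ we get $\mu=\Phi_0(\sigma)\in\cR\cap(0,\infty)$. By Proposition \ref{hyper}, $\Lambda_1=(\sigma-\sigma_*)^2>0$, so that $\mu<\mu_*$.
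\end{proof}

\section{A Carleman type estimate}\label{s5}

In this section all spaces are complexified, and $\varkappa:=1+|\operatorname{Im}\zeta|$.

\begin{proposition}\label{BS}
Let $A$ be the self-adjoint operator of a closed semibounded form, and let $B$ be a bounded operator from the form domain into a Hilbert space. Let $\la_0\in\R$ and $\delta_0\in(0,1)$. Assume that, for $|\delta|\le\delta_0$, the form of $A-\delta B^*B$ is closed and semibounded on the same domain, and that its spectrum does not meet $J:=\la_0+\Z+[-\delta_0,\delta_0]$. Then, whenever $\operatorname{Re}\zeta\in\la_0+\Z$,
\[
\|B(A-\zeta)^{-1}B^*\|+\varkappa^{\frac12}\|(A-\zeta)^{-1}B^*\|+\varkappa^{\frac12}\|B(A-\zeta)^{-1}\|+\varkappa\|(A-\zeta)^{-1}\|\le C,
\]
where $C$ depends only on $\delta_0$.
\end{proposition}

\begin{proof}
Let $K(\zeta):=B(A-\zeta)^{-1}B^*$. For $\xi\in J$ and $|\delta|\le\delta_0$, the operator $I-\delta K(\xi)$ has the bounded inverse $I+\delta B(A-\delta B^*B-\xi)^{-1}B^*$. Since $K(\xi)$ is self-adjoint, $\|K(\xi)\|\le1/\delta_0$. For $\la\in\la_0+\Z$,
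\[
K(\la+\delta_0)-K(\la-\delta_0)=2\delta_0B\big((A-\la)^2-\delta_0^2\big)^{-1}B^*\ge2\delta_0B(A-\la)^{-2}B^* ,
\]
and hence $\|(A-\la)^{-1}B^*\|\le1/\delta_0$. By the resolvent identity, $\|(A-\zeta)^{-1}B^*\|$ and $\|K(\zeta)\|$ are bounded by $C(\delta_0)$ whenever $|\zeta-\la|\le2$ and $\dist(\zeta,\operatorname{spec}A)\ge\delta_0$. This covers the segments $\la+i[-1,1]$ and the whole lines $\operatorname{Im}\zeta=\pm1$.

In the half-planes $|\operatorname{Im}\zeta|\ge1$ the function $K$ is holomorphic and grows at most linearly. By the Phragm\'en-Lindel\"of principle, it is bounded there by $C(\delta_0)$. Finally,
\[
K(\zeta)-K(\zeta)^*=2i\operatorname{Im}\zeta\;B(A-\bar\zeta)^{-1}(A-\zeta)^{-1}B^*
\]
gives the bound for the second term. The third follows by duality, and the fourth by the spectral theorem.
\end{proof}

For the modes $k\le k_*$ no gap is needed. Indeed, the condition $u/r\in L^2$ excludes both of the homogeneous behaviours at $r=0$.

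\begin{proposition}\label{bad}
Let $\Lambda\le0$, $0<\e<\frac12$ and $\la_-\in\R$. There exists $C>0$ such that, if $\operatorname{Re}\zeta\ge\la_-$, $u\in X$ and $(A_\Lambda-\zeta)u=f+F$ in $(0,\infty)$, then
\[
\|u\|+\|u/r\|\le C\big(\|r\rho f\|+\|F\|\big).
\]
\end{proposition}

\begin{proof}
By \eqref{lag} we can choose $\Lambda'\in\{1,4\}$ such that $\operatorname{Re}\zeta+\Z$ has distance at least $\frac14$ from $\operatorname{spec}A_{\Lambda'}$. Since $A_{\Lambda'}-\delta r^{-2}=A_{\Lambda'-\delta}$, Proposition \ref{BS} applies to $A_{\Lambda'}$ with $B=1/r$ and $\delta_0=\frac18$. Let $r_0:=M\varkappa^{-1/2}$. In the equation $(A_{\Lambda'}-\zeta)u=f+F+(\Lambda'-\Lambda)r^{-2}u$ we split the last term at $r_0$, and obtain
\[
\|u\|\le C\varkappa^{-\frac12}\big(\|rf\|+\|F\|+\|u/r\|_{L^2(0,r_0)}\big)+CM^{-2}\|u\| .
\]
We fix $M\ge1$ so large that the last term is absorbed. Since $\|u/r\|_{L^2(r_0,\infty)}\le\varkappa^{1/2}\|u\|$ and $r_0\le M$, it remains to prove that
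\begin{equation}\label{volt}
\|u/r\|_{L^2(0,r_0)}\le CI,\qquad\text{where }I:=\|r^{1-\e}(f+F)\|_{L^2(0,r_0)} .
\end{equation}
Let $k^2=\zeta+D/4$ and $r_1:=\min\{r_0,1/|k|\}$.

On $(0,r_1)$ we put $r=e^\xi$ and $v(\xi)=r^{-1/2}u(r)$. Then $v\in L^2(-\infty,\log r_1)$ and
\[
v''-\Lambda v=r^2\Big(\frac{r^2}{16}-k^2\Big)v-r^{3/2}(f+F)=:p,\qquad r^2\Big|\frac{r^2}{16}-k^2\Big|\le C\frac{r^2}{r_1^2}.
\]
Let $S''=\Lambda S$, $S(0)=0$, $S'(0)=1$, so that $|S(\xi)|\le|\xi|$ and $|S'|\le1$. Since $e^{-\e\xi}p\in L^2$, the function $\int_{-\infty}^\xi S(\xi-\xi')p(\xi')\,d\xi'$ and its derivative are $O(e^{\e\xi})$. This function equals $v$, because no nonzero solution of $v''=\Lambda v$ is square integrable near $-\infty$. Hence $\phi:=e^{-\e\xi}(|v|+|v'|)$ is bounded and
\[
\phi(\xi)\le CI+C\int_{-\infty}^\xi r_1^{-2}e^{2\xi'}\phi(\xi')\,d\xi' .
\]
By Gronwall's lemma, $|u|+r|u'|\le CIr^{1/2+\e}$ on $(0,r_1]$.

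If $r_1<r_0$, then $r_1=1/|k|$. On $(r_1,r_0)$ we have $|u''+k^2u|\le Cr^{-2}|u|+|f+F|$. Moreover $|\operatorname{Im}k|\le C\varkappa^{1/2}$, since $\operatorname{Re}\zeta\ge\la_-$. Thus $\sin kr$ and $\cos kr$ are uniformly bounded on $(0,r_0)$, and variation of constants gives
\[
|u(r)|\le CIr_1^{1/2+\e}+Cr_1\int_{r_1}^r\Big(\frac{|u|}{r'^2}+|f+F|\Big)\,dr' .
\]
As $\e<\frac12$, the Cauchy-Schwarz inequality yields $r_1\int_{r_1}^{r_0}|f+F|\le CIr_1^{1/2+\e}$. Since $r_1\int_{r_1}^\infty r^{-2}dr=1$, Gronwall's lemma gives $|u|\le CIr_1^{1/2+\e}$ on $(r_1,r_0)$. The two bounds on $u$ imply \eqref{volt}.
\end{proof}

Let $\Pi_\la$ be the $\cL$-orthogonal projection onto $\cE_\la$, which is zero if $\la$ is not one of the $\gamma_{m,k}$.

\begin{proposition}\label{carl}
Assume that $\e>0$ if $k_*\ge1$, and let $V,f,F$ be any functions satisfying \eqref{ou} with $\|V\|_{\la,\cH}<\infty$.
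\begin{itemize}
\item[(i)] If $\la\in\la_0+\N$, then, with $C_0$ depending only on $N,s,\mu,\e$,
\[
\|V\|_{\la,\cL}+\|BV\|_{\la,\cB}\le C_0\big(\|f\|_{\la,*}+\|F\|_{\la,\cL}\big).
\]
\item[(ii)] For every $\la\in\R$,
\[
\|(I-\Pi_\la)V\|_{\la,\cH}\le C_\la\big(\|f\|_{\la,*}+\|(I-\Pi_\la)F\|_{\la,\cL}\big).
\]
\end{itemize}
\end{proposition}

\begin{proof}
We multiply \eqref{ou} by $e^{\la\tau}$ and take the Fourier transform in $\tau$. By Plancherel's theorem, it suffices to prove the corresponding bounds for solutions $V\in\cH$ of $(L-\zeta)V=\Tr^*f+F$, uniformly on the line $\operatorname{Re}\zeta=\la$. By \eqref{sep} this equation splits into its part in $\cH_+$ and the modes $k\le k_*$.

Consider the part in $\cH_+$, and note that $\Tr^*f=B^*(|x|^sf)$. Then (i) follows from Propositions \ref{gap} and \ref{BS}. Estimate (ii) holds because $(1+|\gamma_{m,k}|)/|\gamma_{m,k}-\zeta|\le C_\la$ whenever $\gamma_{m,k}\ne\la$.

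For $k\le k_*$ we have $(A_{\Lambda_k}-\zeta)u_k=f_k+F_k$, where $F_k$ is the $k$-th coefficient of $F$ and
\[
f_k(r)=r^{N-1-\frac{D-1}2}e^{-r^2/8}\int_{\Sp^{N-1}}f(r\theta')\,\cT\psi_k(\theta')\,dS' .
\]
The Cauchy-Schwarz inequality gives $\|r\rho f_k\|\le C\|f\|_*$. Hence (i) follows from Proposition \ref{bad} and the last identity in \eqref{sep}. Testing the equation with $u_k$ and taking real parts, we also get $\|u_k\|_X\le C_\la(\|u_k\|+\|u_k/r\|+\|rf_k\|+\|F_k\|)$. This gives (ii).
\end{proof}

\section{The blow-up analysis}\label{s6}

Let $w$ be as in Theorem \ref{main}. We reduce $R$ so that $C_0\,\omega(2R)\le\frac12$, define $V$ by \eqref{selfsim} with $U=\chi W$, and set
\[
\gamma:=\sup\{\la\in\R:\|V\|_{\la,\cH}<\infty\}.
\]
Since $V=0$ for $\tau$ near $-\infty$ and $U\in L^2_tH^1(y^{1-2s})$, we have $\gamma\ge-(D+2)/4$.

\begin{proposition}\label{finite}
The number $\gamma$ is finite.
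\end{proposition}

\begin{proof}
Suppose that $\gamma=\infty$. By Proposition \ref{carl}(i), \eqref{fest} and \eqref{Fest}, we have $\|V\|_{\la,\cL}\le(C_1\la)^\la$ for all large $\la\in\la_0+\N$. Given a small $T>0$, we choose such a $\la$ with $\frac1{2e}\le C_1\la T\le\frac1e$. Then
\[
\int_{\log(1/T)}^\infty\|V\|^2_\cL\,d\tau\le(C_1\la T)^{2\la}\le e^{-c/T}.
\]
In the original variables this gives
\[
\frac1T\int_{-T}^{-T/2}\!\int_{B_r^+}y^{1-2s}U^2\le Ce^{(r^2/2-c)/T}.
\]
Letting $T\to0^+$, we find $W(\cdot,0)=0$ in $B_r^+$ for small $r$.

We conclude by an antilocality argument (compare \cite{LLR}). By \eqref{poisson}, $W(\cdot,0)$ is real analytic in $\R^{N+1}_+$. Indeed, the kernel is a holomorphic function of $(x,y)$ near each real point with $y>0$, with values in $L^2$. Hence $W(\cdot,0)\equiv0$. Denoting by $\widetilde w$ the Fourier transform in $x$, we have, for a.e.\ $\xi$,
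\[
\int_0^\infty e^{-y^2/4\tau}e^{-\tau|\xi|^2}\,\widetilde w(\xi,-\tau)\,\frac{d\tau}{\tau^{1+s}}=0\quad\text{for all }y>0 .
\]
This is a Laplace transform in the variable $1/\tau$. Therefore $w=0$ for $t<0$, contrary to our assumption.
\end{proof}

\begin{proposition}\label{lev}
There exists $Y\in\cE_\gamma\setminus\{0\}$ such that $\int_n^{n+1}\|e^{\gamma\tau}V-Y\|_\cH^2\,d\tau\to0$ as $n\to\infty$.
\end{proposition}

\begin{proof}
Multiplying by a cut-off function in $\tau$, we may assume that $V=0$ for $\tau\le n_0$, where $n_0\in\N$ is large. This changes $F$ only on a half-line $\tau\le n_0+1$, and it preserves $\gamma$ and \eqref{fest}. Below, constants $C$ do not depend on $n_0$, while constants $C'$ may. Write $V_0=e^{\gamma\tau}\Pi_\gamma V$ and $V_1=e^{\gamma\tau}(I-\Pi_\gamma)V$. For $n\ge n_0$ let
\[
x_n=\sup_{[n,n+1]}\|V_0\|_\cL,\quad y_n=\|V_1\|_{L^2((n,n+1),\cH)},\quad v_n=\int_n^{n+1}\|V_0'\|_\cL,\quad e_n=\|e^{\gamma\tau}F\|_{L^2((n,n+1),\cL)} .
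\]
By \eqref{Fest}, $e_n$ decays faster than any exponential. Projecting \eqref{ou} onto the finite dimensional space $\cE_\gamma$ and using \eqref{fest}, we get
\begin{equation}\label{vn}
v_n\le C\eta(n)(x_n+y_n)+Ce_n .
\end{equation}
Let $\delta=1/(2C_\gamma)$ and $\varphi(\tau)=-\delta|\tau-n|$. We apply Proposition \ref{carl}(ii) with $\la=\gamma$ to $e^\varphi V$, which has finite norm by the definition of $\gamma$. The additional source $\varphi'e^\varphi V$ is absorbed by the choice of $\delta$. For large $n_0$, the contribution of $V_1$ to $f$ is absorbed as well. Hence
\begin{equation}\label{yn}
y_n\le C\sum_{m\ge n_0}e^{-\delta|n-m|}\big(\eta(m)x_m+e_m\big).
\end{equation}
Consider positive weights $\pi_n$ with $\pi_0=1$, $|\log(\pi_{n+1}/\pi_n)|\le\delta/2$, and $S:=\sup_n\pi_nx_n<\infty$. By \eqref{yn}, $\pi_ny_n\le CS+C'$. By \eqref{vn} and \eqref{sum}, we can fix $n_0$, independently of the weights, so that
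\begin{equation}\label{key}
\sum_{n\ge n_0}\pi_nv_n\le\tfrac12S+C' .
\end{equation}

First take $\pi_n=e^{-\kappa n}$ with $0<\kappa\le\delta/2$. Then $S<\infty$, by the definition of $\gamma$ and the equation for $V_0$. Since $x_n\le\sum_{m\le n}v_m$ and $\pi_n$ decreases, \eqref{key} gives $S\le2C'$. Letting $\kappa\to0$, we see that $x_n$ is bounded and $\sum v_n<\infty$. Thus $V_0(\tau)$ converges to some $Y\in\cE_\gamma$, and $y_n\to0$ by \eqref{yn}.

Suppose that $Y=0$, so that $x_n\le\sum_{m\ge n}v_m$. We take the bounded non-decreasing weights $\pi_n=e^{\delta\min\{n,p\}/2}$, and \eqref{key} gives again $S\le2C'$. Letting $p\to\infty$, we obtain $x_n+y_n=O(e^{-\delta n/2})$. This contradicts the definition of $\gamma$.
\end{proof}

Gaussian norms control only the regions $|z|^2\le M|t|$. The next two propositions carry this information up to $t=0$, with no smallness assumption on the potential.

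\begin{proposition}\label{cyl}
Let $Z$ be a weak solution in $Q_R^+$ with flux $q\Tr Z+f$, where $|q|\le C|x|^{-2s}$. Let $\beta>0$ and assume that, for every $M>0$,
\[
J_M(r):=\iint_{Q_r^+\cap\{|z|^2\le M|t|\}}y^{1-2s}\frac{Z^2}{|z|^2}+\iint_{Q_r'}|x|^{2s}f^2=o(r^\beta)\quad\text{as }r\to0^+ .
\]
Then $E_r(Z)=o(r^\beta)$.
\end{proposition}

\begin{proof}
Let $d^2=|z|^2+|t|$, $M\ge1$, and
\[
\Psi:=r\,(d^2+r^2)^{-\frac{\beta+1}2}\,e^{M|t|/d^2}.
\]
We have $|\Psi_t|/\Psi+|\nabla\Psi|^2/\Psi^2\le C_M|z|^{-2}$ everywhere in $\{t<0\}$. Where $|z|^2\ge M|t|$ we have
\[
-\frac{\Psi_t}\Psi\ge\Big(\frac M4-\frac{\beta+1}2\Big)\frac1{|z|^2},\qquad\frac{|\nabla\Psi|}\Psi\le\frac{\beta+3}{|z|}.
\]
Let $U=\chi Z$ and $t_1<0$. Testing \eqref{cut} with $\Psi U$ and integrating over $t<t_1$, we obtain
\begin{multline*}
\frac12\int y^{1-2s}\Psi U^2\Big|_{t=t_1}+\iint y^{1-2s}\Big(\Psi|\nabla U|^2-\frac12\Psi_tU^2\Big)\\
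=\iint y^{1-2s}\big(\Psi F_0U-U\nabla U\cdot\nabla\Psi\big)+\iint\Psi\,(q\Tr U+\chi f)\Tr U .
\end{multline*}
We estimate the right hand side by Young's inequality and \eqref{radial}. In the region $|z|^2\ge M|t|$, the resulting multiple of $\Psi U^2/|z|^2$ does not depend on $M$. It is therefore absorbed by $-\frac12\Psi_tU^2$ once $M$ is fixed large enough. Since $\Psi\ge cr^{-\beta}$ on $Q_r^+$, using \eqref{radial} once more we get, for $r\le R/2$,
\[
\frac{E_r(Z)}{r^\beta}\le C\iint_{\{|z|^2\le M|t|\}}y^{1-2s}\Psi\frac{U^2}{|z|^2}+C\iint\Psi|x|^{2s}\chi^2f^2+C\iint y^{1-2s}\Psi F_0^2 .
\]
The last term is $O(r)$. Splitting the other two according to $d\asymp r_j:=2^{-j}R$, we bound them by
\[
C\sum_{j\ge0}\min\Big\{\Big(\frac{r_j}r\Big)^\beta,\frac r{r_j}\Big\}\frac{J_M(r_j)}{r_j^\beta},
\]
which tends to $0$ as $r\to0^+$.
\end{proof}

\begin{proposition}\label{sup}
Let $Z$ be a weak solution in $Q_R^+$ with flux $q\Tr Z+f$, where $|q|\le C|x|^{-2s}$ and $f$ is bounded on each set $\{|x|\ge c\}$, $c>0$. Then $\Tr Z$ is continuous in $\{0<|x|<R\}\times(-R^2,0]$. Assume further that $E_r(Z)=o(r^{4\gamma+D})$ for some $\gamma$, and that $f=o(|x|^{2\gamma-2s})$ as $x\to0$, uniformly in each region $|t|\le M|x|^2$. Then $\Tr Z=o(|x|^{2\gamma})$ uniformly in each such region.
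\end{proposition}

\begin{proof}
First let $R=1$ and let $q,f$ be bounded. We claim that $\Tr Z$ is continuous in $\overline{Q'_{1/4}}$ and that
\begin{equation}\label{loc}
\sup_{Q'_{1/4}}|\Tr Z|\le C(\|q\|_\infty)\big(\|Z\|_{L^2((-1,0),H^1(B_1^+,y^{1-2s}))}+\|f\|_\infty\big).
\end{equation}
This is a weak form of the regularity theory in \cite[Section 5]{BG}, and it has a short proof. The Neumann heat kernel with pole on $\{y=0\}$ is $K(z,t)=c\,t^{-D/2}e^{-|z|^2/4t}\mathbf 1_{\{t>0\}}$. By \eqref{cut} and Duhamel's formula,
\[
\Tr(\chi Z)=K(\cdot,0,\cdot)*\big(\chi\,(q\Tr Z+f)\big)+\iint y'^{\,1-2s}K(x-x',y',t-t')F_0(z',t')\,dz'\,dt' .
\]
The second term is smooth away from the support of $F_0$, with bounds in terms of the $L^2$ norm of $F_0$. Moreover $K(\cdot,0,\cdot)\in L^p_{loc}(\R^{N+1})$ for $p<(N+2)/D$, and $(N+2)/D>1$. Finitely many applications of Young's inequality, with shrinking cut-off functions, raise the integrability of $\Tr Z$ from $L^2$ to $L^\infty$. The formula then gives continuity, and \eqref{loc} follows.

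Translating and rescaling, we obtain the continuity statement. For the last assertion we apply \eqref{loc}, after rescaling, in the cylinder of radius $|x_0|/2$ with top centre $(x_0,0,t_0)$, where $-M|x_0|^2\le t_0\le0$. The rescaled potentials are uniformly bounded, and the right hand side is $o(|x_0|^{2\gamma})$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Let $Y$ be given by Proposition \ref{lev}, and let $\Theta$ be the corresponding profile. By Proposition \ref{trace}, $\Tr\Theta\not\equiv0$. By Proposition \ref{sup}, $w$ and $\Tr\Theta$ are continuous for $x\ne0$. The function $Z=W-\Theta$ has flux $(\mu|x|^{-2s}+g)\Tr Z+f$, with $f=g\Tr\Theta$. Let $\beta=4\gamma+D>0$. By homogeneity,
\[
\iint_{Q_r'}|x|^{2s}f^2\le C\omega(2r)^2r^\beta,\qquad|f|\le C_M\,\omega(d)\,|x|^{2\gamma-2s}\quad\text{for }|t|\le M|x|^2 .
\]
By \eqref{hardy}, for large $n$,
\[
\int_{-e^{-n}}^{-e^{-n-1}}\!\!\int_{\{|z|^2\le M|t|\}}y^{1-2s}\frac{Z^2}{|z|^2}\le C_M\,e^{-n\beta/2}\int_n^{n+1}\|e^{\gamma\tau}V-Y\|^2_\cH\,d\tau=o(e^{-n\beta/2}).
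\]
Summing over $n$, we get $J_M(r)=o(r^\beta)$. Then \eqref{exp} follows from Proposition \ref{cyl}, and \eqref{point} from Proposition \ref{sup}.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{sucp} and of Theorem \ref{slice}(i)}]
Suppose that $w\not\equiv0$ for $t<0$, and let $\Theta$ be its profile. By \eqref{exp}, $\iint_{Q_r'}|w-\Tr\Theta|^2=o(r^{4\gamma+N+2})$. On the other hand $\iint_{Q_r'}|\Tr\Theta|^2=c\,r^{4\gamma+N+2}$ with $c>0$. This proves the corollary.

Now let $\mu$ be constant, and write $Y=\sum\beta_{m,k}Y_{m,k}$ with all $\beta_{m,k}\neq0$. The leading coefficient of $\mathrm L_m^{(a)}$ is $(-1)^m/m!$, so that
\begin{equation}\label{t=0}
\Tr\Theta(x,0)=|x|^{2\gamma}\sum\beta_{m,k}\frac{(-1)^m}{4^mm!}\,\cT\psi_k\Big(\frac x{|x|}\Big).
\end{equation}
Each $k$ occurs at most once. If two of the $\psi_k$ had the same type $P$, then by Proposition \ref{hyper} their exponents would be distinct roots of $\Phi_l=\mu$ which differ by an even integer. If $\mu\notin\cR$ this is impossible. The $\cT\psi_k$ in \eqref{t=0} are then nonzero multiples of mutually orthogonal spherical harmonics. Hence $\Tr\Theta(\cdot,0)\not\equiv0$, and \eqref{point} contradicts \eqref{flat}.
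\end{proof}

\section{Solutions with prescribed behaviour and sharpness}\label{s7}

In this section $\mu$ is constant and $H^1:=H^1(\R^{N+1}_+,y^{1-2s})$. We build solutions from the extended problem.

\begin{proposition}\label{back}
Let $W\in L^2((-\infty,0),H^1)$ vanish for $t<-1$, and be a weak solution in every $Q_R^+$ with flux $f$, where $|x|^sf\in L^2(\R^N\times(-\infty,0))$. Then $w(x,t):=\Tr W(x,-|t|)$ belongs to $\Dom(H^s)$, and its extension equals $W$ for $t<0$. In particular $\kappa_sH^sw=f$ for $t<0$.
\end{proposition}

\begin{proof}
By the equation and the Hardy inequality, the even reflection of $W$ belongs to $L^2(\R,H^1)\cap H^1(\R,(H^1)^*)$. Hence its Fourier transform in $(x,t)$ satisfies
\[
\iiint y^{1-2s}\big(|\partial_y\widehat W|^2+(1+|\vartheta|+|\xi|^2)|\widehat W|^2\big)\,dy\,d\xi\,d\vartheta<\infty .
\]
By \eqref{1d}, $w\in\Dom(H^s)$. By \eqref{poisson}, the extension $W_1$ of $w$ vanishes for $t<-1$, and $\|W_1(\cdot,y,\cdot)\|_{L^2(\{t<0\})}\le Ce^{-y^2/8}$. Thus $W-W_1\in L^2((-1,0),H^1)$ solves the equation in $\{y>0\}$ with zero trace and zero initial value. It vanishes by the energy identity.
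\end{proof}

Suppose that the lowest eigenvalue of $q_\mu$ of type $P$ is positive. In polar coordinates, the radial Hardy inequality shows that, on functions of type $P$,
\begin{equation}\label{coer}
\int y^{1-2s}|\nabla W|^2-\mu\int\frac{|\Tr W|^2}{|x|^{2s}}\ge\int_0^\infty r^{D-3}q_\mu(W(r\,\cdot))\,dr\ge c\int\frac{|\Tr W|^2}{|x|^{2s}} .
\end{equation}
So the left hand side controls $\int y^{1-2s}|\nabla W|^2$. Let $f_0$ be bounded, of type $P$, with bounded support in $\{-1\le t\le0\}$. Lions' theorem then provides a function $W$ of type $P$, as in Proposition \ref{back}, with flux $\mu|x|^{-2s}\Tr W+f_0$. The next result chooses $f_0$ by a Borel-type construction.

\begin{proposition}\label{borel}
Assume that the lowest eigenvalue of type $P$ is positive, and let $\Theta$ be a profile of type $P$. There are $R>0$, a bounded $g$, and a solution $w$ of \eqref{eq} such that, for all $k$ and $M$, $w=\Tr\Theta+O(|x|^k)$ as $x\to0$, uniformly for $-M|x|^2\le t\le0$.
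\end{proposition}

\begin{proof}
Let $\Theta$ correspond to $Y\in\cE_\gamma$. Choose a closed annulus $\Omega\subset\R^N\setminus\{0\}$ on which the radial function $\Tr Y/P$ has no zeros. Let $Y_1,Y_2,\dots$ be the $\cL$-normalized eigenfunctions $Y_{m,k}$ of type $P$, with eigenvalues $\gamma_1\le\gamma_2\le\dots\to\infty$. Set
\[
\ell_i(f):=\int_0^\infty e^{\gamma_i\tau}(f(\cdot,\tau),\Tr Y_i)_\cB\,d\tau .
\]
By Proposition \ref{trace}, the functions $e^{\gamma_i\tau}\Tr Y_i$ are linearly independent on $\Omega\times(0,1)$. So there are bounded functions $\phi_i$ of type $P$, supported in $\Omega\times[0,1]$, such that $\ell_j(\phi_i)=\delta_{ij}$ whenever $\gamma_j\le\gamma_i$. For every $T>0$, the function $\phi_i^T:=e^{-\gamma_iT}\phi_i(\cdot,\tau-T)$ satisfies the same relations. Inductively, we put
\[
c_i:=(Y,Y_i)_\cL-\sum_{j<i}c_j\,\ell_i(\phi_j^{T_j}),
\]
and choose $T_i\ge i$ so large that $|c_i\phi_i^{T_i}|\le2^{-i}e^{-(\gamma_i-1)\tau}$. Then $f:=\sum_ic_i\phi_i^{T_i}$ is $O(e^{-k\tau})$ for every $k$, and $\ell_i(f)=(Y,Y_i)_\cL$ for every $i$.

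Let $W$ be the solution with source $f_0(x,t)=|t|^{-s}f(x/\sqrt{|t|},-\log|t|)$, and let $w$ be as in Proposition \ref{back}. Let $V$ be given by \eqref{selfsim} with $U=W$. Then $V'+LV=\Tr^*f$, and $V=0$ for $\tau\le0$. Therefore
\[
(V-e^{-\gamma\tau}Y,Y_i)_\cL=-e^{-\gamma_i\tau}\int_\tau^\infty e^{\gamma_i\tau'}(f,\Tr Y_i)_\cB\,d\tau'=O(e^{-k\tau})\quad\text{for all }i,k .
\]
For large $\la$, let $V_\la$ be the component of $V$ with $\gamma_i>\la$. It satisfies $\langle LV_\la,V_\la\rangle\ge\frac\la2\|V_\la\|_\cL^2+c\|V_\la\|_\cH^2$, so that $\|V_\la\|_{\la/2,\cH}<\infty$ by the energy identity. Hence $\int_n^{n+1}\|V-e^{-\gamma\tau}Y\|^2_\cH\,d\tau$ decays faster than any exponential.

As in the proof of Theorem \ref{main}, Propositions \ref{cyl} and \ref{sup} now apply to $Z=W-\Theta$, with any exponent. They give $w=\Tr\Theta+O(|x|^k)$ in the stated regions. On the support of $f_0$ we have $x/\sqrt{|t|}\in\Omega$. There, near the origin, the radial function $|w/P|$ is bounded below by a power of $|t|$. So the function $g:=(f_0/P)/(w/P)$, extended by zero outside this support, is bounded in some $Q_R'$, and $f_0=gw$.
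\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{slice}(ii)}]
Let $\mu=\Phi_l(\sigma)=\Phi_l(\sigma+2p)$ with $\sigma>\sigma_*$. We may assume that $\sigma\le l$: if $\mu\ne0$ this follows from \eqref{a>1}, and if $\mu=0$ we take $l=\sigma=0$. Fix $P$ of degree $l$. By Proposition \ref{hyper}, the lowest eigenvalue of type $P$ is positive, and there are $\psi_k,\psi_{k'}$ of type $P$ with $\sigma_k=\sigma$ and $\sigma_{k'}=\sigma+2p$. Then $\gamma_{p,k}=\gamma_{0,k'}$, and $\cT\psi_k$ is proportional to $\cT\psi_{k'}$. By \eqref{t=0}, some nontrivial combination of $Y_{p,k}$ and $Y_{0,k'}$ gives a profile with $\Tr\Theta(\cdot,0)\equiv0$. The solution provided by Proposition \ref{borel} satisfies \eqref{flat}. It is nontrivial in $Q_R'$ because $\Tr\Theta\not\equiv0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{sharp}}]
Fix $0\le f_0\in C_c^\infty(\R^N\times(-1,-\frac12))$ with $f_0\not\equiv0$. In both cases we solve the extended problem with flux $(\mu|x|^{-2s}+g)\Tr W+f_0$, starting from $W=0$ at $t=-1$. The associated forms will be uniformly coercive on each interval $(-1,t_1)$ with $t_1<0$. So $W$ exists, and testing with its negative part shows that $W\ge0$. Once $W\in L^2((-1,0),H^1)$ is known, Proposition \ref{back} gives a solution $w$ of \eqref{eq} in $Q'_{1/2}$, which is nontrivial because $f_0\not\equiv0$. If \eqref{exp} holds for some profile, then $Y\ge0$.

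(i) Choose $T<1$ with $\mu+\omega(\sqrt T)<\mu_*$, and let $g=\omega(\sqrt{|t|})|x|^{-2s}\mathbf 1_{\{|t|<T\}}$. Coercivity is uniform up to $t=0$, so $W\in L^2((-1,0),H^1)$. Assume \eqref{exp}, let $V$ be as in Remark \ref{gauss}, and set $I(\tau)=e^{\gamma\tau}(V,Y)_\cL$. For large $\tau$,
\[
I'(\tau)=\omega(e^{-\tau/2})\,e^{\gamma\tau}(BV,BY)_\cB\ge0 .
\]
By Remark \ref{gauss} and Proposition \ref{trace}, $\int_n^{n+1}e^{\gamma\tau}(BV,BY)_\cB\,d\tau\to\|BY\|_\cB^2>0$. Thus $I(n+1)-I(n)\ge c\,\omega(e^{-(n+1)/2})$ for large $n$, and $I(\tau)\to\infty$. This contradicts $\int_n^{n+1}I\,d\tau\to\|Y\|^2_\cL$.

(ii) Let $g=-2^{-j}|x|^{-2s}$ for $-4^{-j}<t<-4^{-j-1}$ and $j\in\N$, so that $|g|\le2d\,|x|^{-2s}$. Let $\mathcal Q_j$ be the form on the left of \eqref{coer} with coefficient $\mu_*-2^{-j}$. For $j\ge1$, the quantity $\mathcal Q_j(W(t))$ is non-increasing on the $j$-th time interval, and $\mathcal Q_{j+1}\le\mathcal Q_j$. Hence these energies are bounded by $\mathcal Q_1(W(-\frac14))$, which is finite by parabolic smoothing. The sharp Hardy inequality gives $\mathcal Q_j(W)\ge c\,2^{-j}\int y^{1-2s}|\nabla W|^2$. Therefore
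\[
\int_{-1/4}^0\int y^{1-2s}|\nabla W|^2\le C\sum_j2^j4^{-j}<\infty .
\]
Since the $L^2$ norm of $W(t)$ is non-increasing for $t>-\frac12$, we get $W\in L^2((-1,0),H^1)$. Now $k_*\ge1$, so every $Y\in\cE_\gamma\setminus\{0\}$ is orthogonal to $\psi_1>0$ on each half-sphere. Hence $Y$ changes sign, and \eqref{exp} cannot hold.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AN} S. Agmon, L. Nirenberg, \emph{Properties of solutions of ordinary differential equations in Banach space}, Comm. Pure Appl. Math. 16 (1963), 121--239.

\bibitem{ABDG} V. Arya, A. Banerjee, D. Danielli, N. Garofalo, \emph{Space-like strong unique continuation for some fractional parabolic equations}, J. Funct. Anal. 284 (2023), 109723.

\bibitem{AT} A. Audrito, S. Terracini, \emph{On the nodal set of solutions to a class of nonlocal parabolic equations}, arXiv:1807.10135.

\bibitem{BG} A. Banerjee, N. Garofalo, \emph{Monotonicity of generalized frequencies and the strong unique continuation property for fractional parabolic equations}, Adv. Math. 336 (2018), 149--241.

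\bibitem{BG2} A. Banerjee, N. Garofalo, \emph{On the forward in time propagation of zeros in fractional heat type problems}, arXiv:2301.12239.

\bibitem{BGM} A. Banerjee, N. Garofalo, R. Manna, \emph{A strong unique continuation property for the heat operator with Hardy type potential}, arXiv:2004.03932.

\bibitem{Ei} S. Eilertsen, \emph{On weighted fractional integral inequalities}, J. Funct. Anal. 185 (2001), 342--366.

\bibitem{Es} L. Escauriaza, \emph{Carleman inequalities and the heat operator}, Duke Math. J. 104 (2000), 113--127.

\bibitem{EFV} L. Escauriaza, F. J. Fern\'andez, S. Vessella, \emph{Doubling properties of caloric functions}, Appl. Anal. 85 (2006), 205--223.

\bibitem{FF} M. M. Fall, V. Felli, \emph{Unique continuation property and local asymptotics of solutions to fractional elliptic equations}, Comm. Partial Differential Equations 39 (2014), 354--397.

\bibitem{FP} V. Felli, A. Primo, \emph{Classification of local asymptotics for solutions to heat equations with inverse-square potentials}, arXiv:1002.3566.

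\bibitem{FPS} V. Felli, A. Primo, G. Siclari, \emph{On fractional parabolic equations with Hardy-type potentials}, arXiv:2212.03744 (numbering as in the version dated December 10, 2022).

\bibitem{LLR} R.-Y. Lai, Y.-H. Lin, A. R\"uland, \emph{The Calder\'on problem for a space-time fractional parabolic equation}, arXiv:1905.08719.

\bibitem{NS} K. Nystr\"om, O. Sande, \emph{Extension properties and boundary estimates for a fractional heat operator}, Nonlinear Anal. 140 (2016), 29--37.

\bibitem{Po} C.-C. Poon, \emph{Unique continuation for parabolic equations}, Comm. Partial Differential Equations 21 (1996), 521--539.

\bibitem{Pr} H. Prasad, \emph{Strong unique continuation for fractional Schr\"odinger operators}, arXiv:2608.30232.

\bibitem{R} A. R\"uland, \emph{Unique continuation for fractional Schr\"odinger equations with rough potentials}, Comm. Partial Differential Equations 40 (2015), 77--114.

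\bibitem{St} D. Stan, \emph{Fractional powers of the backward heat operator and Carleman type inequalities}, arXiv:2504.11950.

\bibitem{ST} P. R. Stinga, J. L. Torrea, \emph{Regularity theory and extension problem for fractional nonlocal parabolic equations and the master equation}, SIAM J. Math. Anal. 49 (2017), 3893--3924.

\end{thebibliography}

\end{document}
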